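\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Fact}[theorem]{Fact}

\begin{document}

\title{\textbf{A Counterexample to the Fundamental Conjecture of Eternal Domination}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the Fundamental Conjecture of eternal domination with a planar graph on nine vertices. In larger examples, any number of guards are frozen for any prescribed number of attacks. The conjecture would have bounded the eviction number by a polynomial in the independence number $\alpha$. We prove such a bound without it, namely $\alpha^3+3\alpha^2+7\alpha$; the best previous bound was superexponential.
\end{abstract}

\section{Definitions}

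All graphs $G=(V,E)$ are finite and simple. We write $N(x)$ for the set of neighbors of $x$, and $G[U]$ for the subgraph induced by $U$. A set $D\subseteq V$ is \emph{dominating} if every vertex outside $D$ has a neighbor in $D$. The domination, independence and matching numbers of $G$ are $\gamma(G)$, $\alpha(G)$ and $\nu(G)$. If $F$ is a set of edges, then $V(F)$ is the set of their ends. We abbreviate $(D-\{x\})\cup\{y\}$ to $D-x+y$.

The least number of cliques into which $V$ can be partitioned is the \emph{clique covering number} $\theta(G)$. A \emph{transversal} of such a partition is a set with exactly one vertex in each clique.

\section{Eternal Domination and Eviction}

We regard a set $D\subseteq V$ as a placement of guards, and call its vertices \emph{occupied}. In the \textbf{eternal domination problem} of Burger et al.\ \cite{BCG}, an attacker repeatedly names an unoccupied vertex, and one guard must move there along an edge. An \emph{eternal dominating family} is a nonempty collection $\mathcal{D}$ of vertex sets of equal size with the following property: for each $D\in\mathcal{D}$ and $r\notin D$, some $x\in D\cap N(r)$ has $D-x+r\in\mathcal{D}$. The members of such families are the \emph{eternal dominating sets}, and their least size is $\gamma^{\infty}(G)$.

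Thus an eternal dominating set is dominating, and every attack on it has an answer that leaves an eternal dominating set. The transversals of any partition into cliques form an eternal dominating family. We use the following known facts; all are collected in the survey \cite{KMy16}.

\begin{Fact}\label{known}
Let $G$ be a graph.
\begin{enumerate}
\item[(a)] $\alpha(G)\leq\gamma^{\infty}(G)\leq\theta(G)$ \cite{BCG}.
\item[(b)] $\gamma^{\infty}(G[U])\leq\gamma^{\infty}(G)$ for every nonempty $U\subseteq V$ \cite{KM05}.
\item[(c)] If $\alpha(G)=\gamma^{\infty}(G)=2$, then $\theta(G)=2$ \cite{KM05}.
\item[(d)] $\gamma^{\infty}(G)\leq\binom{\alpha(G)+1}{2}$ \cite{KM07}.
\end{enumerate}
\end{Fact}

In the \textbf{eviction problem} of Klostermeyer, Lawrence and MacGillivray \cite{KLM}, the attacker names an occupied vertex instead. Its guard must leave for an unoccupied neighbor, if there is one. An \emph{eviction family} is a nonempty collection $\mathcal{D}$ of dominating sets of equal size such that, for each $D\in\mathcal{D}$ and $v\in D$, either $N(v)\subseteq D$ or some $u\in N(v)-D$ has $D-v+u\in\mathcal{D}$. The least size of the sets in an eviction family is the \emph{eviction number} $e^{\infty}(G)$.

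It is shown in \cite{KLM} that $e^{\infty}(G)\leq\theta(G)$. That paper asks whether $e^{\infty}$ can exceed $\gamma^{\infty}$, and whether $e^{\infty}$ is at most a constant times $\alpha$. MacGillivray, Mynhardt and Virgile \cite{MMV25} recently gave the first general bound in terms of the independence number. For $\alpha(G)=k\geq2$ it reads
\[
e^{\infty}(G)\leq \frac{2kc_k(k^{k-1}-1)}{k-1},
\]
where $c_k$ is a $k$ times iterated Ramsey number.

\section{The Fundamental Conjecture}

Klostermeyer and MacGillivray \cite{KM17} proved that a guard on a non-isolated vertex of a minimum eternal dominating set can always be moved off that vertex in the course of some successfully defended sequence of attacks. They went on to study the assertion that one attack is enough, which is known as the Fundamental Conjecture (see also \cite{KMy20}).

\begin{conjecture}[The Fundamental Conjecture]\label{FC}
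Let $D$ be a minimum eternal dominating set of $G$, and let $v\in D$ have an unoccupied neighbor. Then $D-v+u$ is an eternal dominating set for some $u\in N(v)-D$.
\end{conjecture}

Equivalently, the minimum eternal dominating sets of any graph form an eviction family. The conjecture would therefore give $e^{\infty}\leq\gamma^{\infty}\leq\binom{\alpha+1}{2}$.

A related result is the disproof of the Gamma-Theta conjecture by Adamczewski and Klostermeyer \cite{AK}. They take the complement $G$ of the Berlekamp--van Lint--Seidel graph $H$. They check by computer that the dominating triples of $G$ form an eternal dominating family, although $G$ has no partition into three cliques.

It helps to read their check in $H$, where a dominating triple is a triple with no common neighbor. Suppose all three guards can reach the attacked vertex $r$, but each answer leaves a vertex undominated. Then $H$ contains three further vertices, each adjacent to $r$ and to two of the guards. The seven vertices form a cube with one corner missing. The graph $H$ is a Cayley graph of $\mathbb{Z}_3^5$ whose $4$-cycles are parallelograms, so the eighth corner is present. It is a common neighbor of the three guards, which is impossible.

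We too use a family that does not come from a single clique partition. However, our complement has cubes that do not close, one for each move of the guard that we wish to freeze. The smallest case is displayed in the appendix.

Let $p\geq2$ and $q\geq1$, and put $k=p+q$. The graph $G(p,q)$ has the vertices
\[
Q=\{v_1,\ldots,v_q\},\qquad A=\{a_1,\ldots,a_p\},\qquad Y=\{y_1,\ldots,y_{k-1}\},
\]
together with $Z_i=\{z_{i,1},\ldots,z_{i,p}\}$ for $1\leq i\leq k-1$. We call $B_i=Z_i\cup\{y_i\}$ a \emph{block}. The edges are exactly the following.
\begin{itemize}
\item The set $A\cup Y$ is a clique, and so is each block.
\item Every vertex of $Q$ is adjacent to every vertex of every $Z_i$.
\item The vertex $a_l$ is adjacent to $z_{i,j}$ if and only if $l\neq j$.
\end{itemize}
The graph is connected, and no vertex of $Q$ has a neighbor in $A\cup Q$.

\begin{theorem}\label{main}
The graph $G=G(p,q)$ has $\alpha(G)=\gamma^{\infty}(G)=\theta(G)=p+q$, and $D_0=A\cup Q$ is a minimum eternal dominating set. Suppose $D_0,D_1,\ldots,D_s$ are eternal dominating sets, each obtained from the previous one by moving one guard. If $s<p$, then $Q\subseteq D_s$.
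\end{theorem}

Taking $s=1$ shows that Conjecture \ref{FC} fails at every vertex of $Q$. With $p=2$, all but two of the guards violate it. With $p$ large, it fails even when one attack is replaced by any fixed number of attacks.

\medskip

\noindent\textbf{Proof}.\hspace{0.1in}
Given a set of guards, call a block \emph{empty} if it contains no guard.

We first show that $D_0$ is an eternal dominating set. For $1\leq j\leq p$, let $\mathcal{D}_j$ consist of the $k$-sets that contain $Q$, exactly $j$ vertices of $A$, and at most one vertex of each block. Then $D_0\in\mathcal{D}_p$, and a set in $\mathcal{D}_j$ leaves exactly $q+j-1$ blocks empty.

A set $D\in\mathcal{D}_1$ leaves $q$ blocks empty. Assign a different vertex of $Q$ to each of them, and partition $V$ into the following $k$ cliques:
\begin{itemize}
\item the $k-1-q$ nonempty blocks;
\item for each empty block $B_i$, the set $Z_i$ with its assigned vertex of $Q$;
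\item the set $A\cup\{y_i : B_i \text{ is empty}\}$.
\end{itemize}
The set $D$ is a transversal of this partition. Hence $D$ is an eternal dominating set and $\theta(G)\leq k$.

Now let $D\in\mathcal{D}_j$ with $j\geq2$. An attack in $A$ is answered by a guard in $A$, and an attack in a nonempty block by the guard in that block. In both cases we stay in $\mathcal{D}_j$. A vertex of an empty block has at most one non-neighbor in $A$, so one of the $j\geq 2$ guards in $A$ can answer an attack there. The result lies in $\mathcal{D}_{j-1}$. No other vertex is unoccupied. It follows that $\mathcal{D}_2\cup\cdots\cup\mathcal{D}_p$, together with the transversals of the partitions above, is an eternal dominating family.

The set $\{a_1,z_{1,1},\ldots,z_{k-1,1}\}$ is independent. By Fact \ref{known}(a), $\alpha(G)=\gamma^{\infty}(G)=\theta(G)=k$, and $D_0$ is minimum.

\medskip

\noindent\emph{Claim 1. An eternal dominating $k$-set $D$ that meets $A$ has at most one vertex in each block.}

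Let $a_l\in D$, let $c=|D\cap(A\cup Q)|$, and let $b$ be the number of empty blocks. Attack $z_{i,l}$ in each empty block $B_i$, one after another. These $b$ vertices are pairwise nonadjacent, and all neighbors of $z_{i,l}$ outside $B_i$ lie in $(A\cup Q)-\{a_l\}$. So the attacks are answered by $b$ different guards from $D\cap(A\cup Q)$, none of them the guard on $a_l$. Hence $b\leq c-1$. Thus $D$ meets $k-1-b\geq k-c$ blocks, while it has only $k-c$ vertices in the blocks. This proves the claim.

\medskip

\noindent\emph{Claim 2. An eternal dominating $k$-set $D$ with at least two vertices in $A$ contains $Q$.}

Suppose some $Z_i$ contains a guard. By Claim 1, $y_i$ is unoccupied. Attack it, and take an answer that leaves an eternal dominating set. If the answer came from outside $Z_i$, the new set would have two vertices in $B_i$ and would still meet $A$, contrary to Claim 1. So the guard in $Z_i$ moves to $y_i$.

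Repeating this, we reach an eternal dominating set that agrees with $D$ on $A\cup Q$ and is disjoint from every $Z_i$. No vertex of $Q$ has a neighbor in this set. Since the set is dominating, it contains $Q$, and so does $D$. This proves the claim.

\medskip

Finally, suppose that $s<p$ and $Q\not\subseteq D_s$. Let $j$ be least with $Q\not\subseteq D_j$. The $j$th move takes a guard from $Q$, and each earlier move takes at most one guard from $A$. So $|D_j\cap A|\geq p-(j-1)\geq2$, which contradicts Claim 2. $\Box$

\medskip

When $q=1$, the proof remains valid if the edges inside $Y$ are deleted. Deleting $y_1y_2$ from $G(2,1)$ gives a counterexample with nine vertices and three guards. It is planar: it consists of two wheels, with hubs $y_i$ and rims $a_1a_2z_{i,1}z_{i,2}$, that share the edge $a_1a_2$, together with $v_1$ in the outer face. Three guards is best possible.

\begin{proposition}
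Conjecture \ref{FC} holds for graphs with $\gamma^{\infty}(G)\leq2$.
\end{proposition}

\noindent\textbf{Proof}.\hspace{0.1in}
If $\gamma^{\infty}(G)=1$, then $G$ is complete and the statement is clear. Otherwise $\alpha(G)=2$, and the complement $\overline{G}$ is bipartite by Fact \ref{known}(c).

No eternal dominating pair is at finite even distance in $\overline{G}$. To see this, take such a pair with the distance $d$ least. If $d=2$, a common neighbor in $\overline{G}$ is undominated. If $d\geq4$, attack a vertex at distance $2$ from one guard and $d-2$ from the other. Every answer gives a pair at smaller even distance, a contradiction.

So if $D=\{v,a\}$ is an eternal dominating set, some partition of $V$ into two cliques separates $v$ from $a$. If the clique of $v$ has another vertex $u$, then $\{u,a\}$ is a transversal. Otherwise $V-\{v\}$ is a clique. For any unoccupied neighbor $u$ of $v$, the pair $\{u,a\}$ is then a transversal of the cliques $\{u,v\}$ and $V-\{u,v\}$. $\Box$

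\section{The Eviction Number}

By Theorem \ref{main}, the minimum eternal dominating sets need not form an eviction family. An eternal dominating family can still be put to use in the eviction problem, by letting it control the \emph{unoccupied} vertices. When a guard is evicted from $v$, a vacancy moves to $v$ along an edge, just as a guard does in eternal domination.

\begin{theorem}\label{evict}
Every graph $G$ with independence number $\alpha$ satisfies
\[
e^{\infty}(G)\leq\alpha\bigl(2\gamma^{\infty}(G)+2\alpha+7\bigr)\leq\alpha^3+3\alpha^2+7\alpha.
\]
\end{theorem}

\noindent\textbf{Proof}.\hspace{0.1in}
The second inequality is Fact \ref{known}(d). Put $t=\gamma^{\infty}(G)$ and $m=t+\alpha+1$. We will find small disjoint sets $L$ and $U$ such that $L$ can be guarded along a matching, and every vertex outside $L$ has more than $t$ neighbors in $U$.

Fix a maximal matching $M$, and let $S=V-V(M)$. The set $S$ is independent, so $|S|\leq\alpha$. A set $F\subseteq M$ \emph{supports} an edge $e\in M$ if each end of $e$ has at least $m$ neighbors in $V(F)$. It is \emph{self-supporting} if it supports each of its own edges. It is \emph{sparse} if its edges can be listed as $e_1,e_2,\ldots$ so that each $e_j$ has an end $x_j$ with at most $m+1$ neighbors in $V(\{e_1,\ldots,e_{j-1}\})$. In that case the vertices $x_j$ can be colored greedily with $m+2$ colors, so
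\begin{equation}\label{sparse}
\text{a sparse set has at most }(m+2)\alpha\text{ edges.}
\end{equation}
Let $F$ be a largest subset of $M$ that is both sparse and self-supporting; the empty set has both properties. Let $X$ be the set of edges of $M$ that $F$ does not support. Then $X\cap F=\emptyset$.

\medskip

\noindent\emph{Claim. The set $F\cup X$ is sparse.}

Call $C\subseteq X$ \emph{weak} if there is no nonempty $C'\subseteq C$ for which $F\cup C'$ is self-supporting. If $C$ is weak and nonempty, then $F\cup C$ fails to support one of its edges. That edge lies in $C$, because $F$ supports its own edges. Put it last and repeat with the remaining edges. This lists $C$ as $c_1,c_2,\ldots$ so that each $c_j$ has an end with at most $m-1$ neighbors in $V(F\cup\{c_1,\ldots,c_j\})$. In particular, the claim holds if $X$ is weak.

Suppose $X$ is not weak. Take an inclusion-minimal nonempty $C\subseteq X$ for which $F\cup C$ is self-supporting, and let $e\in C$. Then $C-\{e\}$ is weak. List $F$ first, then $e$, and then $C-\{e\}$ in the order just described. Since $e\in X$, one of its ends has at most $m-1$ neighbors in $V(F)$. Inserting $e$ raises each later count by at most two. So $F\cup C$ is sparse and self-supporting, contrary to the choice of $F$. This proves the claim.

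\medskip

Start with $L=V(X)\cup S$. As long as some $z\notin L$ satisfies $\nu(G[L\cup\{z\}])>\nu(G[L])$, add $z$ to $L$. Each step lowers the nonnegative quantity $|L|-2\nu(G[L])$ by one. This quantity is initially at most $|S|$, so at most $\alpha$ vertices are added. The steps do not change $|L|-\nu(G[L])$. When the process stops, we have
\begin{equation}\label{count}
|L|-\nu(G[L])\leq|X|+\alpha .
\end{equation}
Moreover, a vertex of $L$ that is missed by some maximum matching of $G[L]$ has no neighbor outside $L$, since such a neighbor could have been added.

Let $U=V(F)-L$. Only the added vertices of $L$ can lie in $V(F)$. A vertex outside $L$ is an end of an edge of $M-X$, so it has at least $m$ neighbors in $V(F)$. Therefore
\begin{equation}\label{many}
\text{every vertex outside $L$ has at least $t+1$ neighbors in $U$.}
\end{equation}
By Fact \ref{known}(b), $G[U]$ has an eternal dominating family $\mathcal{B}$ whose sets have at most $t$ vertices. If $U$ is empty, take $\mathcal{B}=\{\emptyset\}$.

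Let $\mathcal{D}$ consist of all sets $T\cup(U-B)$ of the following form. We have $B\in\mathcal{B}$, and for some maximum matching $M'$ of $G[L]$, the set $T$ consists of one end of each edge of $M'$ and all vertices of $L$ missed by $M'$. These sets all have the same size. They are dominating, because $T$ dominates $L$ and, by (\ref{many}), $U-B$ dominates $V-L$. Suppose the guard on $v$ is evicted. There are three cases.
\begin{itemize}
\item If $v\in U-B$, there is a vertex $b\in B\cap N(v)$ with $B-b+v\in\mathcal{B}$. The guard moves to $b$.
\item If $v$ is an end of an edge of $M'$, the guard moves to the other end.
\item Otherwise $v\in L$ is missed by $M'$, so $N(v)\subseteq L$. If all neighbors of $v$ are occupied, the guard stays. If $u$ is an unoccupied neighbor, then $M'$ contains an edge $uw$ with $w$ occupied. The guard moves to $u$, and we replace $uw$ by $uv$ in $M'$.
\end{itemize}
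In each case the new set lies in $\mathcal{D}$, so $\mathcal{D}$ is an eviction family. By (\ref{count}), the claim and (\ref{sparse}), its sets have size at most
\[
|X|+\alpha+2|F|\leq2(m+2)\alpha+\alpha=\alpha(2t+2\alpha+7). \qquad\Box
\]

We have not answered the two questions of \cite{KLM}. The graphs $G(p,q)$ satisfy $e^{\infty}\leq\theta=\gamma^{\infty}$, and any graph with $e^{\infty}>\gamma^{\infty}$ must have $\gamma^{\infty}<\theta$, as the graph in \cite{AK} does. Theorem \ref{evict} shows that $e^{\infty}$ is at most quadratic in $\gamma^{\infty}$ and at most cubic in $\alpha$, but a linear bound remains open. It would also be interesting to know whether Conjecture \ref{FC} holds for graphs with $\gamma=\gamma^{\infty}$.

\section{Contribution Statement}

The construction can be compared with the family of dominating triples in \cite{AK}, although no proof here depends on that paper. A related earlier result, in \cite{MMV21}, is that a minimum dominating set need not be an eternal dominating set even when $\gamma=\gamma^{\infty}$. The plan of guarding an exceptional set along a matching, while keeping the other guards free to move within their own part, comes from \cite{MMV25}. We replace the Ramsey argument of that paper by the self-supporting set and the strategy for vacancies. No computer calculation was used.

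\section{Appendix}

We record a direct check of the planar counterexample, writing $v$ for $v_1$. Let $\{i,i'\}=\{1,2\}$. The neighborhoods are as follows.
\[
\begin{array}{c|l@{\qquad}c|l}
v & z_{1,1},\,z_{1,2},\,z_{2,1},\,z_{2,2} & y_i & a_1,\,a_2,\,z_{i,1},\,z_{i,2}\\
a_1 & a_2,\,y_1,\,y_2,\,z_{1,2},\,z_{2,2} & z_{i,1} & v,\,a_2,\,y_i,\,z_{i,2}\\
a_2 & a_1,\,y_1,\,y_2,\,z_{1,1},\,z_{2,1} & z_{i,2} & v,\,a_1,\,y_i,\,z_{i,1}
\end{array}
\]
The set $\{v,y_1,y_2\}$ is independent, so three guards are needed. From $D=\{v,a_1,a_2\}$, an attack in $B_i$ can be answered by $a_1$ or $a_2$. The guards then form a transversal of the cliques $B_i$, $Z_{i'}\cup\{v\}$ and $\{a_1,a_2,y_{i'}\}$. Hence $D$ is a minimum eternal dominating set.

Now move the guard on $v$ to any neighbor $z\in Z_i$, and attack $y_i$. All three answers fail.
\[
\begin{array}{c|c|c}
\text{guard that answers} & \text{resulting set} & \text{undominated vertex}\\ \hline
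z & \{y_i,a_1,a_2\} & v\\
a_1 & \{z,y_i,a_2\} & z_{i',2}\\
a_2 & \{z,a_1,y_i\} & z_{i',1}
\end{array}
\]
In the complement, the three guards, the vertex $y_i$ and the three undominated vertices form a cube with one corner missing.

\begin{thebibliography}{99}

\bibitem{AK} T. Adamczewski and W. F. Klostermeyer, A counterexample to an eternal domination conjecture, arXiv:2609.11500 (2026).

\bibitem{BCG} A. P. Burger, E. J. Cockayne, W. R. Gr\"{u}ndlingh, C. M. Mynhardt, J. H. van Vuuren and W. Winterbach, Infinite order domination in graphs, \emph{J. Combin. Math. Combin. Comput.} 50 (2004), 179--194.

\bibitem{KLM} W. F. Klostermeyer, M. Lawrence and G. MacGillivray, Dynamic dominating sets: the eviction model for eternal domination, \emph{J. Combin. Math. Combin. Comput.} 97 (2016), 247--269.

\bibitem{KM05} W. F. Klostermeyer and G. MacGillivray, Eternally secure sets, independence sets and cliques, \emph{AKCE Int. J. Graphs Comb.} 2 (2005), 119--122.

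\bibitem{KM07} W. F. Klostermeyer and G. MacGillivray, Eternal security in graphs of fixed independence number, \emph{J. Combin. Math. Combin. Comput.} 63 (2007), 97--101.

\bibitem{KM17} W. F. Klostermeyer and G. MacGillivray, Eternal domination: criticality and reachability, \emph{Discuss. Math. Graph Theory} 37 (2017), 63--77.

\bibitem{KMy16} W. F. Klostermeyer and C. M. Mynhardt, Protecting a graph with mobile guards, \emph{Appl. Anal. Discrete Math.} 10 (2016), 1--29.

\bibitem{KMy20} W. F. Klostermeyer and C. M. Mynhardt, Eternal and secure domination in graphs, in \emph{Topics in Domination in Graphs}, Springer, 2020.

\bibitem{MMV21} G. MacGillivray, C. M. Mynhardt and V. Virgile, Eternal domination and clique covering, arXiv:2110.09732 (2021).

\bibitem{MMV25} G. MacGillivray, C. M. Mynhardt and V. Virgile, Bounding the eviction number of a graph in terms of its independence number, arXiv:2509.19535 (2025).

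\end{thebibliography}

\end{document}
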